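\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GFT}{\mathrm{GFT}}

\begin{document}
\title{Dominant-Strategy Bilateral Trading Beyond Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller and a buyer have independent private values for one item. The best posted price is known to guarantee exactly $0.738024\ldots$ of the optimal welfare. We give a simple randomized mechanism that guarantees $0.77$. Both agents have dominant strategies, and no outcome violates individual rationality or runs a deficit. No mechanism with these properties can guarantee more than $0.7971$. Our mechanism sometimes retains money, but $3/4$ can be guaranteed even if this money is counted as lost. Finally, a black-box reduction extends the welfare guarantees to double auctions. It shows that the optimal ratio of strongly budget balanced double auctions is also exactly $0.738024\ldots$.
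\end{abstract}

\section{Introduction}

In the bilateral trade problem, a seller holds an item that a buyer may value more. Each agent knows his or her own value, and the designer knows only the two distributions. Myerson and Satterthwaite \cite{MS83} proved that voluntary, unsubsidized and incentive compatible trade cannot be fully efficient. We ask what fraction of the optimal welfare can be guaranteed by a mechanism that is \emph{individually rational}, \emph{budget balanced}, and \emph{dominant-strategy incentive compatible} (DSIC).

Blumrosen and Dobzinski \cite{BD} showed that a posted price guarantees $1-1/e$. After a series of improvements \cite{KPV,CW,LRW,GdK}, Jiang, Gao and Cai \cite{JGC} and Lin et al.\ \cite{Lin} found the exact guarantee of posted prices,
\[
\beta_*=0.738024\ldots .
\]
Under \emph{strong} budget balance, where the seller receives exactly what the buyer pays, this settles the question. Every admissible mechanism is then essentially a lottery over posted prices, and none beats $\beta_*$ \cite{HR,Lin}.

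Two directions remain. The first is \emph{weak} budget balance, which only forbids subsidies. Babaioff, Nisan and Shaulker \cite{BNS} recently showed that it can help DSIC mechanisms greatly on particular distributions. As far as we know, it was not known to improve the worst-case guarantee, which was only known to lie between $\beta_*$ and the second-best bound $0.8883$ \cite{LQW}. The second direction is to keep all the requirements and allow more agents. We make progress in both.

\subsection{The Main Results}

Our mechanisms add one option to a posted price. The buyer may offer the seller a low price, and this offer is delivered only with some probability. Or he may upgrade to a higher offer, which is always delivered.

\medskip\noindent\textbf{Theorem 1:} For every pair of distributions, some upgrade mechanism obtains at least $0.77$ of the optimal welfare. The mechanism is DSIC, and it is individually rational and weakly budget balanced in every realization.

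\medskip\noindent Truthfulness holds in expectation over the mechanism's coins, for every report of the other agent. The ceiling $\beta_*$ of \cite{Lin} applies to this notion too, so the only requirement we relax is that no money be left over. Randomization is needed, since deterministic weakly budget balanced mechanisms do no better than posted prices \cite{DK,BNS}.

Welfare does not count the leftover money as a loss. The barrier falls even if we do: some upgrade mechanism leaves \emph{the two agents themselves} at least $3/4$ of the optimal welfare (Theorem~\ref{thm:net}). Our second result shows that Theorem 1 is within $0.028$ of the best possible.

\medskip\noindent\textbf{Theorem 2:} For some pair of distributions, every DSIC, individually rational and weakly budget balanced mechanism obtains less than $0.7971$ of the optimal welfare.

\medskip\noindent For comparison, if the buyer is only required to best-respond to the prior, then buyer-offering with a reserve \cite{DS26} guarantees $0.8015\ldots$ \cite{BN}. By Theorem 2, DSIC mechanisms cannot match this.

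\subsection{From Bilateral Trade to Double Auctions}

In a double auction, many sellers each own one copy of an item and many buyers each want one copy. We use a bilateral trade mechanism as a black box and lose nothing in the ratio.

\medskip\noindent\textbf{Theorem 3:} Every double auction with independent values has a DSIC, individually rational and \emph{strongly} budget balanced mechanism that obtains $\beta_*$ of the optimal welfare. No larger constant holds for all double auctions. With weak budget balance, $0.77$ is achievable.

\medskip\noindent The best previous guarantee that we know of under strong budget balance is $1/2$, due to Braun and Kesselheim \cite{BK}, following \cite{CKLT}. Those results also allow matroid constraints on the buyers, which we do not consider.

\paragraph*{More related research.}
Schwartz and Wen \cite{SW} studied robust trading with a budget surplus. The principle behind our mechanism, that extra trade probability sold at a high price can cover a deficit, is the building block of \cite{BNS}. The price weights in Section~\ref{sec:prices} are a seller-side counterpart of those of \cite{LRW}. The coordinates and the formula that we use for them appear in \cite{BN}. Appendix~\ref{app:seller} exploits concavity in logarithmic variables, as Lin et al.\ \cite{Lin} do on the buyer's side. Its special case $\kappa_1=\kappa_2=0$ is a form of their posted-price bound.

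Our double auction builds on trade reduction \cite{McA}, the random rationing of \cite{SHA}, and the random quantile of \cite{BD}. Trade reduction was previously combined with a bilateral mechanism in \cite{BCGZ,DS24}.

\section{Model}

The values $s,b\ge0$ of the seller and the buyer are independent and have finite means. Atoms are allowed. Given the reports, a mechanism randomly chooses between no trade, with no payments, and a trade in which the buyer pays $p_b$ and the seller receives $p_s$. It is \emph{individually rational} if every trade has $p_b\le b$ and $p_s\ge s$. It is \emph{weakly budget balanced} if always $p_b\ge p_s$, and \emph{strongly budget balanced} if always $p_b=p_s$. It is DSIC if truthful reporting maximizes each agent's expected utility for every report of the other.

Let $F$ be the seller's distribution function and $m=\E[s]$. The optimal welfare is
\[
\OPT=\E[\max\{s,b\}]=m+\GFT,\qquad \GFT=\E[(b-s)^+].
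\]
A mechanism that trades with probability $x(b,s)$ has \emph{gain} $\E[(b-s)x(b,s)]$. Its welfare is $m$ plus its gain. We write
\begin{gather*}
S(p)=\E[(p-s)^+],\qquad T(p)=\E[(b-p)^+],\qquad H(p)=\Pr[b\ge p],\\
\Gamma_v(p)=\E[(v-s)\one_{s\le p}]=S(p)+(v-p)F(p),\qquad
W(B,r)=\E[(b-s)\one_{b\ge B,\,s\le r}].
\end{gather*}
Thus $\GFT=\E[S(b)]$, and the posted price $p$ has gain $W(p):=W(p,p)$.

We use Chebyshev's integral inequality several times: under any probability measure on the line, two nonincreasing functions have nonnegative covariance.

\section{Warm Up: Upgrade Mechanisms}

The \emph{upgrade mechanism} $M(p,r,B)$ has parameters $0\le p\le r<B$.
\begin{itemize}
\item \textit{If $s\le p$ and $p\le b<B$, trade at price $p$ with probability $\frac{B-r}{B-p}$.}
\item \textit{If $s\le p$ and $b\ge B$, trade at price $r$.}
\item \textit{If $p<s\le r$ and $b\ge B$, trade. The buyer pays $B$ and the seller receives $r$.}
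\item \textit{Otherwise, do not trade.}
\end{itemize}
For $r=p$ this is the posted price $p$.

\begin{proposition}
Every upgrade mechanism is DSIC, individually rational and weakly budget balanced.
\end{proposition}
\begin{proof}
Every trade has $s\le p_s\le p_b\le b$. The seller faces a take-it-or-leave-it offer whose amount and probability do not depend on her report. If $p<s\le r$, the buyer faces the posted price $B$. If $s\le p$, he chooses among the utilities $0$, $\frac{B-r}{B-p}(b-p)$ and $b-r$. The first two agree at $b=p$ and the last two agree at $b=B$, so the mechanism always gives him the largest.
\end{proof}

For an example, let $s$ be $0$ or $2$ with equal probability. Let $b=K$ with probability $1/K$, and $b=1$ otherwise. As $K\to\infty$, $\GFT$ tends to $3/2$, while the gain of the best posted price tends to $1$. The gain of $M(1,2,K)$ tends to $3/2$, because a tiny risk of losing the item persuades the high buyer to upgrade. The worst instances for posted prices also rely on a rare, very high buyer \cite{Lin}.

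We now record the inequality that drives the analysis. Let $V$ be the supremum of the gains of all upgrade mechanisms, so that $W(p)\le V$ for all $p$. The gain of $M(p,r,B)$ is $\frac{B-r}{B-p}(W(p)-W(B,p))+W(B,r)$. Bounding it by $V$ and rearranging gives
\begin{equation}\label{eq:basic}
(B-r)\bigl(V-W(p)\bigr)+(r-p)V\ \ge\ (r-p)W(B,p)+(B-p)\bigl(W(B,r)-W(B,p)\bigr).
\end{equation}

\section{A 0.77-Approximation Mechanism}\label{sec:main}

\begin{theorem}\label{thm:main}
For every pair of distributions, some upgrade mechanism has welfare at least $0.77\cdot\OPT$.
\end{theorem}

If $m=0$, the price $0$ is efficient. Otherwise put $d=0.2987$ and rescale all values so that $m=1/d$. We will prove
\begin{equation}\label{eq:goal}
\GFT\le 1+(1+d)V.
\end{equation}
This says that $\OPT\le(1+d)(m+V)$, which suffices because $1/(1+d)>0.77$.

We split the buyer's value at a cutoff $L$. Posted prices account for the part below $L$. For the part above $L$, we show that either posted prices fall well short of $V$, or $T(L)$ is at most about $\frac23V$. Sections~\ref{sec:prices} and~\ref{sec:tail} do not use the value of $d$.

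\subsection{Below the Cutoff: Posted Prices}\label{sec:prices}

For $z\ge1$, let $p(z)$ be the price with $S(p(z))=z$. Put $p_0=p(1)$ and $y(z)=1/F(p(z))$. Then $p'=y$ almost everywhere, and $y$ is nonincreasing. Also $1\le y\le p_0$, because $1=S(p_0)\le p_0F(p_0)$. Define
\[
I(z)=\int_1^z\frac{d\zeta}{y(\zeta)},\qquad
q(z)=z-y(z)I(z)=1+\int_1^z\Bigl(1-\frac{y(z)}{y(\zeta)}\Bigr)d\zeta,\qquad
D(z)=\frac{q(z)}{z^2}.
\]
The function $q$ is nondecreasing and at least $1$. We give the price $p(z)$ the weight $D(z)$.

Fix $n\ge1$ and put $L=p(n)$, $\ell=L-p_0$ and $\mu=\ell-n$. Integrals without limits are over $z\in[1,n]$, with $p=p(z)$ and $\gamma=1-F(p)$. Let
\[
A=\int D,\qquad X=\int\gamma D,\qquad N=\int\gamma,\qquad Z=\frac{1+N}{n},\qquad
\varepsilon=\int\bigl(V-W(p)\bigr)D .
\]
All of these are continuous in $n$, and $X,N,\varepsilon$ are nondecreasing.

\begin{claim}\label{cl:prices}
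For every $n$:
\begin{enumerate}
\item $A+Z=1+X$ and $\int(n-\Gamma_L(p))D=nX-N$.
\item $N\le\mu+1$, $\ \mu\le m-p_0$, and $X\le p_0-1$.
\item $\GFT\le 1+AV+Z\,T(L)-\varepsilon$.
\end{enumerate}
\end{claim}
\begin{proof}
Since $D/y=(I/z)'$, we have $\int F(p)D=I(n)/n=1-Z$. Hence $A-X=1-Z$. The derivative of $\int\Gamma_L(p)D$ with respect to $n$ is $nD(n)+y(n)I(n)/n=1$, so
\begin{equation}\label{eq:equal}
\int\Gamma_L(p)D=n-1 .
\end{equation}
Thus $\int(n-\Gamma_L(p))D=nA-n+1=nX-N$.

For part 2, $N\le\int(y-1)=\mu+1$. Next, $\mu+p_0=L-S(L)=\E[\min\{s,L\}]\le m$. Finally, $X=\int(y-1)F(p)D\le p_0-1$.

For part 3, we use $W(p)=\E[\Gamma_b(p)\one_{p\le b}]$. If $p_0\le b\le L$, then \eqref{eq:equal} with the cutoff $b$ gives $\int\Gamma_b(p)\one_{p\le b}D=S(b)-1$. If $b>L$, this integral equals $n-1+(1-Z)(b-L)$. Therefore
\[
AV-\varepsilon=\int W(p)D=\E\bigl[(S(\min\{b,L\})-1)^+\bigr]+(1-Z)T(L).
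\]
Now use $S(b)\le S(\min\{b,L\})+(b-L)^+$.
\end{proof}

The next claim concerns the seller alone. It is proved in Appendix~\ref{app:seller}.

\begin{claim}\label{cl:seller}
For every $n$ we have $X\le0.1552+0.0712\,m$. If $\mu\ge0$, then also
\[
X+0.02579\,N+0.0172\,\mu\le0.1509+0.08851\,m .
\]
\end{claim}

Let $X_\infty=\lim_{n\to\infty}X$. Send the cutoff to infinity in Claim~\ref{cl:prices}(3). Since $\varepsilon$ is nondecreasing, we get, for every $n$,
\begin{equation}\label{eq:limit}
\GFT\le1+(1+X_\infty)V-\varepsilon .
\end{equation}

\subsection{Above the Cutoff: Upgrades}\label{sec:tail}

Let $h=L-p$ and $\gamma_0=1-1/p_0$, so that $h\le\ell$ and $\gamma\le\gamma_0$. Put
\[
Y=\frac{2(nX-N)}{\ell},\qquad C=\frac1\ell\int h^2D,\qquad
c=\frac{nY}{C},\qquad a=\frac{\ell Y}{2C},\qquad \eta=\frac{2\varepsilon}{Y}.
\]
In this subsection we assume
\begin{equation}\label{eq:assume}
Y\ge X>0,\qquad n\ge3,\qquad \mu\le2.05,\qquad m\le4 .
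\end{equation}

Let $\lambda=\E[(L-s)^+\mid s>p]$, with $\lambda=0$ if $\gamma=0$. It is nonincreasing in $z$, and $\lambda\le h$. Let $\nu$ be the measure $\gamma D\,dz$ on $[1,n]$, which has mass $X$. Since $\gamma\lambda=n-\Gamma_L(p)$, Claim~\ref{cl:prices}(1) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:moments}
\int\lambda\,d\nu=\frac{\ell Y}2,\qquad
\int\lambda^2\,d\nu\ge\frac{\ell^2Y^2}{4X}\ge\frac{\ell^2Y}{4}.
\end{equation}

\begin{claim}\label{cl:tail}
Let $0\le\delta\le(Y-X)/A$ and $\phi(\tau)=T(L+n\tau)$. For almost every $\tau>0$,
\[
(1+\delta+c\tau)\phi-\bigl(1+(1+\delta+a)\tau+c\tau^2\bigr)\phi'\ \le\ V+(a+c\tau)\eta .
\]
\end{claim}
\begin{proof}
Fix $B=L+t$ with $t>0$. Write $H=H(B)$ and $R=T(B)+tH$, so that $W(B,r)=F(r)R+\Gamma_L(r)H$. In particular, $W(B,p)=(1-\gamma)R+(n-\gamma\lambda)H$. By Jensen's inequality,
\[
\int_p^L\bigl(W(B,r)-W(B,p)\bigr)dr
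=\E\bigl[\bigl((L-s)R+(L-s)^2H\bigr)\one_{p<s\le L}\bigr]\ge\gamma\lambda(R+\lambda H).
\]
Integrate \eqref{eq:basic} over $r\in[p,L]$ and multiply by $2$:
\[
h(2t+h)\bigl(V-W(p)\bigr)+h^2V\ \ge\ h^2(R+nH)+\gamma\bigl(h(2\lambda-h)+2t\lambda\bigr)(R+\lambda H).
\]
Now integrate against $D/\ell$, using $h\le\ell$ and \eqref{eq:moments}:
\[
(2t+\ell)\varepsilon+CV\ \ge\ C(R+nH)+tY\Bigl(R+\frac{\ell H}2\Bigr)
+\frac1\ell\int h(2\lambda-\ell)(R+\lambda H)\,d\nu .
\]
The functions $2\lambda-\ell$ and $h(R+\lambda H)$ are nonincreasing, and the first has $\nu$-average $\ell(Y/X-1)\ge0$. By Chebyshev's inequality, the last term is at least $(Y/X-1)R\int h\,d\nu$. A second application gives
\[
\int h\,d\nu\ge\frac1\ell\int h^2\gamma D\ge\frac{CX}{A}.
\]
So the last term is at least $\delta CR$. Divide by $C$ and substitute $t=n\tau$, $nH=-\phi'$ and $R=\phi-\tau\phi'$.
\end{proof}

We solve such differential inequalities by comparison.

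\begin{claim}\label{cl:ode}
Let $\phi$ be Lipschitz on $[0,\infty)$ and tend to $0$. Suppose that almost everywhere
\[
(1+\delta+g_0\tau)\phi-(1+g_1\tau+g_2\tau^2)\phi'\le V+(a+g_0\tau)\eta,
\]
where all constants are nonnegative and $V\ge(1+\delta)\eta$. If $\beta\ge0$ satisfies
\[
g_0+\beta g_1\ge\beta(1+\delta+2\beta)\qquad\text{and}\qquad g_0+g_2\ge\beta(1+\delta+\beta),
\]
then $\phi(0)\le\bigl(V+(a+\beta)\eta\bigr)/(1+\delta+\beta)$.
\end{claim}
\begin{proof}
Denote the left side by $\mathcal L\phi$, and let $V_1=V-(1+\delta-a)\eta\ge0$. Then $\mathcal L(\phi-\eta)\le V_1$. The function $U=V_1/((1+\delta+\beta)(1+\beta\tau))$ satisfies $\mathcal LU\ge V_1$: multiply by $(1+\beta\tau)^2$ and compare the coefficients of $1,\tau,\tau^2$, using the two conditions on $\beta$.

Hence $w=\phi-\eta-U$ has $\mathcal Lw\le0$, so $w$ is nondecreasing wherever it is positive. Its limit is at most $0$, and therefore $w(0)\le0$.
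\end{proof}

\begin{claim}\label{cl:coeff}
Let $\omega=0.91$ if $n\le25$, and $\omega=1$ otherwise. Then
\[
\min\{c,2a\}\ge\frac{Y}{A\omega}\qquad\text{and}\qquad a\le2\gamma_0\le\frac{2n}{\ell}.
\]
\end{claim}
\begin{proof}
Since $y$ is nonincreasing, $h\le\ell(n-z)/(n-1)$. Since $q$ is nondecreasing, Chebyshev's inequality for the density proportional to $z^{-2}$ gives
\[
C\le\frac{A\ell}{1-1/n}\int\frac{(n-z)^2}{(n-1)^2z^2}=A\ell n\,g(n),
\qquad g(n)=\frac{n^2-1-2n\ln n}{(n-1)^3}.
\]
Both $n$ and $\ell$ are at most $n+2.05$. So for the first assertion it suffices to show $(n+2.05)g(n)\le\omega$.

For $n>25$ this follows from $(n+2.05)(n^2-6n)\le(n-1)^3$. For $3\le n\le25$ it says that
\[
f(n)=2\ln n-n+\frac1n+\frac{0.91(n-1)^3}{n(n+2.05)}\ge0 .
\]
The derivative $f'$ has the sign of $-0.09n^2+1.451n-2.337$, so on this interval $f$ first increases and then decreases. At the endpoints, $f(3)>0.01$ and $f(25)>0.07$.

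For the second assertion, \eqref{eq:moments} gives $C\ge\frac1{\gamma_0\ell}\int\lambda^2d\nu\ge\frac{\ell Y}{4\gamma_0}$, that is, $a\le2\gamma_0$. Finally, $\gamma_0\ell\le n$ is equivalent to $(p_0-1)\mu\le n$. This holds because $(p_0-1)(m-p_0)\le(m-1)^2/4<3$.
\end{proof}

\subsection{Choosing the Cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X_\infty\le d$, then \eqref{eq:limit} gives \eqref{eq:goal}. Otherwise, note that $Z$ starts at $1$ and tends to $0$. By continuity we can choose $n$ so that
\[
Z=3u,\qquad\text{where } u=X-d>0 .
\]
By Claim~\ref{cl:seller}, $X_\infty<d+0.095$. Hence $u<0.095$, and by \eqref{eq:limit} we may assume $\varepsilon\le0.095V$. Also $n\ge1/Z>3$. Claim~\ref{cl:prices} gives $\mu\le m-1-d<2.05$ and $N<3.05$.

\medskip\noindent\textbf{First Stage: $Y\ge0.4$.}
This inequality reads $n(X-0.2)\ge N+0.2\mu$. After multiplication by $Z=(1+N)/n=3u$, it becomes
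\begin{equation}\label{eq:Y}
(2u-0.0987)N+0.6u\mu-u-0.0987\le0 .
\end{equation}
If $2u\le0.0987$, this follows from $\mu\le2.05$. If $\mu<0$, it follows from $N\le1$. In the remaining case, Claim~\ref{cl:seller} gives
\[
N\le5.76-38.77u-\tfrac23\mu .
\]
Substituting this into \eqref{eq:Y} yields an upper bound that is linear in $\mu$. At $\mu=0$ and at $\mu=2.05$ it is at most, respectively,
\[
-77.54u^2+14.347u-0.6672\qquad\text{and}\qquad-77.54u^2+12.844u-0.5323 .
\]
Both quadratics have negative discriminant, which proves \eqref{eq:Y}. In particular, \eqref{eq:assume} holds and $\eta\le V/2$.

For $n>25$ we can say more:
\[
Y=\frac{2\bigl(d-\frac{2N-1}{3n}\bigr)}{1+\mu/n}\ge\frac{2(0.2987-0.068)}{1.082}>0.426 .
\]
So for both values of $\omega$,
\begin{equation}\label{eq:key}
Y\Bigl(1+\frac{5}{4\omega}\Bigr)\ge0.949>\frac{1+3d}2=\frac A2+X .
\end{equation}

\medskip\noindent\textbf{Second Stage: $T(L)\le\frac23(V+\eta)$.}
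We apply Claim~\ref{cl:ode} to Claim~\ref{cl:tail}. The conditions on $\beta$ become
\[
c+\beta a\ge2\beta^2\qquad\text{and}\qquad2c\ge\beta(1+\delta+\beta).
\]
\begin{enumerate}
\item $a\le\frac12$. Take $\delta=\min\{\frac12,\frac{Y-X}A\}$ and $\beta=\frac12-\delta$. By \eqref{eq:key}, $\beta\le\frac{5Y}{4A\omega}$. Claim~\ref{cl:coeff} then gives $c\ge0.8\beta$ and $a\ge0.4\beta$. Both conditions follow, because $\beta\le\frac12$ and $1+\delta+\beta=\frac32$. Since $a+\beta\le1$, we get $T(L)\le\frac23(V+\eta)$.
\item $a>\frac12$. Take $\delta=0$ and $\beta=a$. We have $c=a\cdot\frac{2n}\ell$ and $\frac{2n}\ell\ge\max\{a,1\}$, so both conditions hold. Thus $T(L)\le\frac{V+2a\eta}{1+a}$. As $2\eta\le V$, this is at most its value at $a=\frac12$, which is $\frac23(V+\eta)$.
\end{enumerate}

Substituting this bound into Claim~\ref{cl:prices}(3) gives
\[
\GFT\le1+\Bigl(A+\frac23Z\Bigr)V-\Bigl(1-\frac{4Z}{3Y}\Bigr)\varepsilon
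=1+(1+d)V-\Bigl(1-\frac{4u}{Y}\Bigr)\varepsilon .
\]
Since $4u<0.4\le Y$, this proves \eqref{eq:goal}.
\end{proof}

The \emph{traders' utility} of a mechanism is its welfare minus the expected amount of money it retains. Appendix~\ref{app:net} adapts the proof to this objective.

\begin{theorem}\label{thm:net}
For every pair of distributions, some upgrade mechanism has traders' utility at least $\frac34\OPT$.
\end{theorem}

More elaborate mechanisms cannot improve much on Theorem~\ref{thm:main}. The proof is in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
For some pair of distributions, every DSIC, individually rational and weakly budget balanced mechanism has welfare less than $0.7971\cdot\OPT$.
\end{theorem}

\section{A Black-Box Reduction for Double Auctions}

Consider any number of sellers, each with one copy of the item, and any number of unit-demand buyers. Values are independent and have finite means, but need not be identically distributed. The optimum gives the copies to the agents with the highest values.

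\begin{theorem}\label{thm:da}
Let $\frac12\le\alpha\le0.78$. Suppose that every bilateral trade instance has a DSIC, individually rational and weakly budget balanced $\alpha$-approximation mechanism. Then so does every double auction. If the bilateral mechanisms are posted prices, the double auction is strongly budget balanced.
\end{theorem}
\begin{proof}
The mechanism removes agents one at a time, breaking ties by index. Removed agents do not trade. Let $\underline v$ be the value of the last removed buyer, initially $0$. Let $\overline v$ be the value of the last removed seller, initially $\infty$. We will always have $\underline v\le\overline v$.

First equalize the sizes of the two sides, by removing the lowest buyers or the highest sellers. Then proceed in rounds. The \emph{history} consists of the identities and values of the removed agents. Given the history, the remaining values are independent, since each is conditioned only on its rank relative to the last agent removed from its side.

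Let $\Pi(x)=\max\{0,\alpha\ln\frac{\alpha x}{1-\alpha}\}$. Since $\alpha\le0.78$, we have $\Pi(1)\le1$. In a round with $k\ge2$ agents on each side, let $\hat b$ be the lowest buyer value and $\hat s$ the highest seller value. Let $Q$ be the quantile function of $\hat s$ given the history. Draw $\xi\in[0,1]$ with distribution function $\Pi$ on $[0,1)$ and the remaining mass at $1$. Set $P=\max\{\underline v,Q(\xi)\}$, which is at most $\overline v$ and may be infinite.
\begin{itemize}
\item \textit{If $\hat b<\hat s$, remove both agents and start the next round.}
\item \textit{If $\hat s\le P\le\hat b$, all remaining agents trade at price $P$.}
\item \textit{If $\hat s\le\hat b<P$, exclude the lowest buyer and a uniformly random seller. The rest trade at price $\hat b$.}
\item \textit{If $P<\hat s\le\hat b$, exclude the highest seller and a uniformly random buyer. The rest trade at price $\hat s$.}
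\end{itemize}

When $k=1$, run the bilateral mechanism for the conditional distributions. We may assume that in this mechanism a trading buyer pays at least $\underline v$ and a trading seller receives at most $\overline v$. A posted price can be moved to the nearest point of $[\underline v,\overline v]$ without losing any trade. For a general mechanism, keep its allocation rule $x$ on $b\ge\underline v$, $s\le\overline v$, and use the expected payments
\[
b\,x(b,s)-\int_{\underline v}^bx(v,s)\,dv\qquad\text{and}\qquad s\,x(b,s)+\int_s^{\overline v}x(b,v)\,dv,
\]
made only upon trade. By the envelope formula, the buyer pays no less and the seller receives no more than before.

\medskip\noindent\textbf{Incentives.}
Individual rationality and budget balance are immediate. For truthfulness, implement everything before the last round with an ascending clock for the buyers and a descending clock for the sellers. An agent quits when the clock is about to pass his report.

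In each round, raise the buyers' clock toward $P$. If a buyer quits, lower the sellers' clock until a seller quits or the clocks meet. If no buyer quits, lower the sellers' clock toward $P$. If a seller then quits, raise the buyers' clock until a buyer quits or the clocks meet. This produces exactly the four outcomes above.

Now compare a truthful report with a false one. The two runs agree until one of the reports quits. If the false report quits first, it gains nothing. If the truthful report quits first, no later price is profitable. If neither quits, they lead to the same outcome or to the same DSIC bilateral mechanism.

\medskip\noindent\textbf{Welfare.}
Sellers removed before the final round keep their copies in the optimum too. So the optimum is the value of the initially removed sellers plus one share for each round played. For $k=1$ the share is $\max\{\hat b,\hat s\}$. For $k\ge2$ it is $\hat s$ if $\hat b<\hat s$, and otherwise it is the sum $\Sigma$ of the $k$ buyers' values. It suffices to show that, given the history, each round loses at most a $1-\alpha$ fraction of its expected share. For $k=1$ this is the hypothesis.

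For $k\ge2$, fix the buyers' values as well, and let $g=\Pr[\hat s\le\hat b]$. The expected share is at least $(1-g)\hat b+g\Sigma$. The third outcome loses at most $\hat b$ and has probability $\pi_3\le g(1-\Pi(g))$. The fourth loses at most $\Sigma/2$ in expectation and has probability $\pi_4\le\int_0^g\Pi$. Direct integration gives
\[
g(1-\Pi(g))+\int_0^g\Pi=\min\{g,(1-\alpha)(1+g)\}.
\]
Hence $\pi_3+\pi_4\le(1-\alpha)(1+g)$, and $\pi_4\le g\int_0^1\Pi\le2(1-\alpha)g$. Since $\Sigma\ge2\hat b$, the expected loss is at most
\[
\hat b(\pi_3+\pi_4)+\Bigl(\frac\Sigma2-\hat b\Bigr)\pi_4\le(1-\alpha)\bigl((1-g)\hat b+g\Sigma\bigr).\qedhere
\]
\end{proof}

We combine this with Theorem~\ref{thm:main} and two known results on bilateral trade. For every pair of distributions, some posted price obtains $\beta_*\cdot\OPT$ \cite{JGC,Lin}. No DSIC mechanism that is individually rational and strongly budget balanced in every realization guarantees a larger fraction \cite{Lin}.

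\begin{corollary}
The best ratio that DSIC and individually rational mechanisms can guarantee over all double auctions is exactly $\beta_*$ under strong budget balance. Under weak budget balance it lies in $[0.77,\,0.7971]$.
\end{corollary}

\section{Discussion}

Allowing a surplus raises the welfare guarantee of dominant-strategy trade above that of posted prices, and a mechanism with three parameters is enough. We have not determined the optimal constant under weak budget balance. We have narrowed its range from $[0.738,\,0.8883]$ to $[0.77,\,0.7971]$.

We expect the answer to lie near the upper end, since our analysis uses a single upgrade and averages over its level instead of optimizing it. Two natural extensions are longer menus of upgrades and the mirror-image option for the seller. The optimal constant for the traders' utility is also open.

\appendix

\section{The Seller's Inequalities}\label{app:seller}

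\subsubsection*{Proof of Claim~\ref{cl:seller}}

Extend $y$ to $(0,1)$ by the constant $p_0$. Then $y\ge1$ is nonincreasing on $(0,\infty)$, and $m=\int_0^\infty(y-1)$. By Claim~\ref{cl:prices}(1), $X=\int_1^n(q-1)z^{-2}dz+N/n$. Therefore
\[
X_\infty=\iint_{1<\zeta<z}\Bigl(1-\frac{y(z)}{y(\zeta)}\Bigr)\frac{d\zeta\,dz}{z^2},
\qquad N_\infty:=\lim_{n\to\infty}N=\int_1^\infty\Bigl(1-\frac1y\Bigr).
\]
For suitable $\kappa_1,\kappa_2,\kappa_3\ge0$ we will find the maximum $\Phi_*$, over all such $y$, of
\[
\Phi(y)=X_\infty+\kappa_1N_\infty-\kappa_2p_0-\kappa_3m .
\]
Since $\mu\le m-p_0$, this gives
\begin{equation}\label{eq:family}
X+\kappa_1N+\kappa_2\mu\le\Phi_*+(\kappa_2+\kappa_3)m .
\end{equation}

\paragraph*{The maximizer.}
Take $(x_0,x_1,z_0)$ from either row of the table below. Let $K=x_0/z_0>\frac14$ and $Q(x)=x^2-x+K$. For $x\in[x_0,x_1]$, define
\[
z(x)=z_0\exp\int_{x_0}^x\frac{\xi\,d\xi}{Q(\xi)},\qquad z_1=z(x_1),\qquad
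\kappa_3=\frac{Q(x_1)}{x_1z_1},\qquad y_*(z(x))=\frac{Q(x)}{\kappa_3\,x\,z(x)} .
\]
Then $y_*(z_1)=1$ and $\frac{d}{dx}\ln y_*=-\frac{K}{xQ}<0$. Extend $y_*$ by $y_0=y_*(z_0)$ to the left of $z_0$, and by $1$ to the right of $z_1$. Put
\[
\kappa_1=\frac{x_1-1}{z_1},\qquad\kappa_2=\frac{z_0-1-x_0}{z_0y_0},\qquad I_*(z)=\int_1^z\frac{d\zeta}{y_*(\zeta)}.
\]
On $[z_0,z_1]$ we have $\kappa_3y_*\,dz=dx$, and
\begin{equation}\label{eq:arc}
I_*=\frac{xz}{y_*}-\kappa_3z^2,\qquad
\kappa_1+\int_z^\infty\frac{y_*(\zeta)}{\zeta^2}\,d\zeta=\frac{xy_*}{z}.
\end{equation}
Indeed, the first identity holds at $z_0$, the second holds at $z_1$, and in each the two sides have the same derivative.

\paragraph*{Optimality.}
Write $y=y_*e^{v}$. The function $v$ is bounded and integrable. Apply $e^t\ge1+t$ to each of the terms $y(z)/y(\zeta)$, $1/y$ and $y$ in $\Phi$, all of which have nonpositive coefficients. This gives
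\[
\Phi(y)\le\Phi(y_*)-\int_0^\infty\psi v,
\]
where $\psi=(\kappa_2+\kappa_3)y_0$ on $(0,1)$, and for $z>1$,
\[
\psi(z)=y_*\Bigl(\kappa_3+\frac{I_*}{z^2}\Bigr)-\frac1{y_*}\Bigl(\kappa_1+\int_z^\infty\frac{y_*(\zeta)}{\zeta^2}\,d\zeta\Bigr).
\]
Using \eqref{eq:arc} and $\kappa_3z_0y_0=x_0-1+1/z_0$, we find
\[
\psi(z)=\begin{cases}
(1-1/z_0)^2,&0<z<1,\\
z_0^{-2}-z^{-2},&1<z<z_0,\\
0,&z_0<z<z_1,\\
\frac{K}{x_1z_1}\bigl(1-z_1^2/z^2\bigr),&z>z_1.
\end{cases}
\]
On $(0,z_0)$, the function $\psi$ has integral zero and changes sign once, from positive to negative, while $v$ is nonincreasing. So $\int_0^{z_0}\psi v\ge0$. On $(z_1,\infty)$, both $\psi$ and $v$ are nonnegative. Hence $\Phi(y)\le\Phi(y_*)=\Phi_*$.

\paragraph*{The value.}
With $\theta=\sqrt{K-1/4}$, let
\[
J=\int_{x_0}^{x_1}\frac{dx}{Q(x)}=\frac1\theta\Bigl[\arctan\frac{x-1/2}{\theta}\Bigr]_{x_0}^{x_1},
\qquad\text{so that}\qquad z_1=z_0\,e^{J/2}\sqrt{\frac{Q(x_1)}{Q(x_0)}} .
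\]
By \eqref{eq:arc}, the weights of $y_*$ satisfy $D\,dz=K\,dx/Q$ on $[z_0,z_1]$. Evaluating at $n=z_1$, we obtain for $y_*$
\[
\kappa_3m=\frac1{z_0}-\frac K{x_1},\qquad N_\infty=\frac{Kz_1}{x_1}-1,\qquad
X_\infty=KJ-\frac1{z_0}+\frac K{x_1}.
\]
Therefore
\[
\Phi_*=KJ-2\Bigl(\frac1{z_0}-\frac K{x_1}\Bigr)+(x_1-1)\Bigl(\frac K{x_1}-\frac1{z_1}\Bigr)-\frac{z_0-1-x_0}{z_0}.
\]
These closed forms take the following values, each accurate to within $2$ in the last digit.
\begin{center}
\begin{tabular}{ccc|cccccc}
$x_0$&$x_1$&$z_0$&$J$&$z_1$&$\kappa_1$&$\kappa_2$&$\kappa_3$&$\Phi_*$\\\hline
$16/25$&$1$&$41/25$&$1.52258$&$5.4864$&$0$&$0$&$0.071129$&$0.15515$\\
$11/16$&$19/16$&$7/4$&$1.60763$&$7.2698$&$0.0257916$&$0.0172100$&$0.0712986$&$0.150890$
\end{tabular}
\end{center}
Substituting the two rows into \eqref{eq:family} proves the claim.\qed

\section{An Impossibility Result}\label{app:upper}

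\subsubsection*{Proof of Theorem~\ref{thm:upper}}

We describe the distributions as finite measures, since normalizing them does not change the ratio. Let $r=4-2\sqrt2$. The seller has an atom of mass $1/\sqrt2$ at $0$ and density $1/4$ on $[0,r+2]$. Writing $t=b-r$, we have for $b\ge0$
\[
S(b)=1+t+\frac{t^2-((t-2)^+)^2}{8}.
\]
The buyer has density $f(b)=1/(2eS(b))$ on $[r-\frac34,r]$. For $b\ge r$ he has density
\[
f(b)=\tfrac12w^3e^{-w},\qquad w=\frac2{2+t}.
\]
For $b\ge r$, let $\Lambda(b)=\frac12we^{-w}$. Then $\Lambda=(1+t/2)^2f$ and $\Lambda'=-tf/4$. Also $\Lambda(r)=\frac1{2e}$, and $b\Lambda(b)\to1$ as $b\to\infty$.

Let $x(b,s)$ be the trade probability of an admissible mechanism. Put $u(b)=x(b,0)$ and $U(b)=\int_0^bu$. Truthfulness implies $x(b,s)\le u(b)$. Consider the profile $(b,0)$. By the envelope formula and individual rationality, the buyer's utility there is at least $U(b)$, and the seller's is at least $\int_0^{r+2}x(b,s)\,ds$. There is no deficit, so
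\[
\int_0^{r+2}x(b,s)\,ds\le b\,u(b)-U(b).
\]

The gain from a buyer with value $b<r$ is at most $u(b)S(b)$. For $b\ge r$, we use $(b-s)x\le tx+(r-s)^+u$. The gain from such a buyer is at most
\[
\frac{bu}{\sqrt2}+\frac{r^2u}8+\frac t4(bu-U)=\Bigl(1+\frac t2\Bigr)^2u-\frac t4U=\frac{(\Lambda U)'}{f}.
\]
The total gain is therefore at most
\[
\frac{U(r)}{2e}+\int_r^\infty(\Lambda U)'=\lim_{b\to\infty}\Lambda(b)U(b)\le1 .
\]

For $b\ge r$, the variable $w$ has density $we^{-w}$ on $(0,1]$. Integrating $S$ against the buyer's measure gives
\[
\GFT=\frac3{8e}+\frac12+e^{-1/2}+\frac12\int_{1/2}^1\frac{e^{-w}}w\,dw>1.4146 .
\]
The buyer's total mass is
\[
1-\frac2e+\frac{\sqrt2}{2e}\Bigl[\ln\frac b{b+4\sqrt2}\Bigr]_{r-3/4}^{r}=0.4998\ldots,
\]
and the seller's first moment is $(r+2)^2/8<1.2574$. So the welfare without trade is less than $0.6287$. The ratio is thus at most
\[
\frac{0.6287+1}{0.6287+1.4146}<0.7971 .
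\]
This proves the theorem.\qed

\section{Approximating the Traders' Utility}\label{app:net}

\subsubsection*{Proof of Theorem~\ref{thm:net}}

Now let $V$ be the supremum, over upgrade mechanisms, of the gain minus the expected money retained. Posted prices retain nothing, so Section~\ref{sec:prices} applies unchanged. Put $d=0.333$ and rescale so that $m=1/d$. It again suffices to prove \eqref{eq:goal}.

\paragraph*{The cutoff.}
Claim~\ref{cl:seller} gives $X_\infty<d+0.037$. As before, we may assume $X_\infty>d$ and choose $n$ with $Z=6u$, where $u=X-d\in(0,0.037)$. By \eqref{eq:limit} we may assume $\varepsilon\le0.037V$.

We have $n\ge1/Z>4.5$, $\mu\le1.68$ and $N\le2.68$. Hence $1/n=Z/(1+N)\ge1.63u$. The first bound below is increasing in $1/n$, so
\[
Y\ge\frac{2(X-Z+1/n)}{1+1.68/n}\ge\frac{0.666-6.74u}{1+2.74u}\ge0.604-6.12u .
\]
Since $A=1.333-5u$, it follows that
\[
Y\ge\max\{0.37,\ X,\ 0.32A,\ 1.6Z\}.
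\]
Thus \eqref{eq:assume} holds and $\eta\le V/5$. Claim~\ref{cl:coeff} gives $c\ge0.32$. Also $p_0\le m+1$, so $\gamma_0\le0.76$ and $a\le1.52$.

\paragraph*{The tail.}
Fix $B=L+t$, and write $T=T(B)$ and $H=H(B)$. The mechanism retains $B-r$ when $b\ge B$ and $p<s\le r$. So \eqref{eq:basic} holds with $W(B,r)-W(B,p)$ replaced by
\[
\E\bigl[(b-B+r-s)\one_{b\ge B,\,p<s\le r}\bigr].
\]
The integral of this expression over $r\in[p,L]$ is at least $\gamma\lambda(T+\lambda H/2)$. Averaging as in Claim~\ref{cl:tail} gives
\[
(2t+\ell)\varepsilon+CV\ge\frac1\ell\int\Bigl(h^2\bigl((1-\gamma)(T+tH)+(n-\gamma\lambda)H\bigr)+(t+h)\gamma\lambda(2T+\lambda H)\Bigr)D .
\]
The coefficient of $T$ is at least $C+tY$, by the same use of Chebyshev's inequality. For the coefficient of $H$, note that $\gamma h\lambda(h-\lambda)\le\gamma_0\ell h^2/4\le nh^2/4$. Together with \eqref{eq:moments}, this shows that it is at least $\frac34Cn+tC(0.24+\frac a2)$.

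Therefore $\phi(\tau)=T(L+\frac34n\tau)$ satisfies the hypothesis of Claim~\ref{cl:ode} with $\delta=g_2=0$, $g_0=\frac34c$ and $g_1=0.24+\frac a2$. Any $\beta\le g_1$ with $\beta(1+\beta)\le g_0$ is admissible.
\begin{enumerate}
\item $a\le\frac34$. Take $\beta=\frac15$. Then $T(L)\le\frac56V+0.8\eta$.
\item $a>\frac34$. Here $g_0=\frac{3n}{2\ell}a\ge\frac34$, so we may take $\beta=\frac12$. Then $T(L)\le\frac23V+1.35\eta\le\frac56V+0.8\eta$.
\end{enumerate}
Claim~\ref{cl:prices}(3) now gives
\[
\GFT\le1+\Bigl(A+\frac56Z\Bigr)V-\Bigl(1-\frac{1.6Z}{Y}\Bigr)\varepsilon\le1+(1+d)V,
\]
as required.\qed

\end{document}
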